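# A short proof of the Basrak–Tafro complete convergence theorem by radial telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basrak and Tafro identified the Poisson cluster limit of the space–time point process of a stationary, regularly varying, weakly dependent sequence. We give a short, self-contained proof under the same hypotheses. The idea is to fix the normalized shape of a block and telescope only its size, along the running maximum. This gives the limit directly in its final form. The proof needs no conditional limit theorem for clusters, no independence of the size and shape of a cluster, and no time-change formula.

## 1. The theorem

Fix a norm $|\cdot|$ on $\mathbb R^d$. Let $(X_i)_{i\in\mathbb Z}$ be a stationary $\mathbb R^d$-valued sequence, jointly regularly varying with index $\alpha>0$. Choose $a_n\to\infty$ with
$$
n\,\mathbb P(|X_0|>ua_n)\to u^{-\alpha}\qquad(u>0). \tag{1}
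$$

The theorem is stated in terms of the *tail process* $Y=(Y_i)_{i\in\mathbb Z}$, whose existence is equivalent to joint regular variation [BS, Theorem 2.1]. It satisfies $\mathbb P(|Y_0|>v)=v^{-\alpha}$ for $v\ge1$ and, for every $m$,
$$
\mathcal L\big((X_i/b)_{|i|\le m}\;\big|\;|X_0|>b\big)\Rightarrow\mathcal L\big((Y_i)_{|i|\le m}\big)\qquad(b\to\infty). \tag{2}
$$

Write $Y=R\Theta$ with $R=|Y_0|$. Then $R$ and $\Theta$ are independent [BS]. Indeed, let $v\ge1$ and let $h$ be a bounded continuous function of finitely many coordinates. By (2) at the levels $b$ and $vb$, the ratio $\mathbb E[h(X/|X_0|);\,|X_0|>vb]\,/\,\mathbb P(|X_0|>b)$ tends both to $\mathbb E[h(\Theta);R>v]$ and to $v^{-\alpha}\mathbb E h(\Theta)$.

Let $r_n\to\infty$ be integers with $r_n/n\to0$. Put $k_n=\lfloor n/r_n\rfloor$, $t_{n,k}=kr_n/n$ and $\mathbb O=[-\infty,\infty]^d\setminus\{0\}$. We study
$$
N_n=\sum_{i=1}^n\delta_{(i/n,\,X_i/a_n)}
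$$
on $[0,1]\times\mathbb O$. Points with space coordinate $0$ are always discarded. The hypotheses are as follows.

**(A′)** For every $f\in C_K^+([0,1]\times\mathbb O)$,
$$
\mathbb E e^{-N_n(f)}-\prod_{k=1}^{k_n}\mathbb E\exp\Big(-\sum_{i=1}^{r_n}f(t_{n,k},X_i/a_n)\Big)\to0 .
$$

**(AC)** For every $u>0$,
$$
\lim_{m\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\max_{m\le|i|\le r_n}|X_i|>ua_n\;\Big|\;|X_0|>ua_n\Big)=0 .
$$

Let $c_0$ be the separable Banach space of $\mathbb R^d$-valued sequences $x=(x_i)_{i\in\mathbb Z}$ tending to $0$ in both directions, with norm $\|x\|=\sup_i|x_i|$. Define the *shape* and the *past maximum* of $x$ by
$$
\hat x=x/\|x\|\quad(\hat0=0),\qquad \rho(x)=\sup_{i<0}|x_i| .
$$
Let $\mu(dy)=\alpha y^{-\alpha-1}dy$ on $(0,\infty)$.

**Theorem** (Basrak–Tafro). *Assume (A′) and (AC). Then $Y\in c_0$ almost surely, $\theta:=\mathbb P(\rho(Y)\le1)$ is positive, and*
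$$
N_n\Rightarrow N=\sum_i\sum_{j\in\mathbb Z}\delta_{(T_i,\;P_iQ^{(i)}_j)}
$$
*in the vague topology on $[0,1]\times\mathbb O$. Here:*

1. *$\sum_i\delta_{(T_i,P_i)}$ is a Poisson process on $[0,1]\times(0,\infty)$ with intensity $\theta\,dt\,\mu(dy)$;*
2. *the $Q^{(i)}$ are independent of this process and are i.i.d. copies of a sequence $Q$ with law $\mathcal L(\hat Y\mid\rho(Y)\le1)$.*

This is [BT, Theorem 3.1], where $Q$ is written $(Z_j/L_Z)_j$. The first two assertions make $Q$ well defined. They are quoted from [BS] in [BT], and we prove them too.

## 2. Earlier proofs and what is new

The cluster form of the limit goes back to Mori [M]. Davis and Hsing [DH] and Davis and Mikosch [DM] proved convergence without the time coordinate, with an implicitly described cluster law. The routes to the explicit limit that I know of have two stages. They compute the limit of one block in an intermediate form, and then convert that form by a separate argument.

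- **First exceedance, then independence.** Splitting a block at its first exceedance of a threshold gives a conditional limit theorem for clusters [BS]. This yields a point process limit that depends on the threshold [BKS]. Basrak and Tafro remove the threshold by proving that the maximum of the limiting cluster is Pareto and independent of the normalized cluster. Basrak, Planinić and Soulier [BPS] run this argument on sequences modulo shifts. Under a stronger mixing condition they also retain the order within clusters. See [KS] for a textbook account of the block limit.

- **First exceedance, then time change.** Planinić and Soulier [PS, Section 3.3] simplify the second stage. They use the time-change formula, which describes the effect of a shift on the law of $Y$, to move the origin from the first exceedance to the first maximum. This is the shortest conversion I know. It is developed through anchoring in [BP] and Palm theory in [P].

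- **Deleting coordinates, then time change.** The telescoping method of Jakubowski and coauthors (see [BJMW]) deletes one coordinate at a time. For a block functional $F$, Mikosch and Wintenberger [MW] obtain the limit
$$
\int_0^\infty\mathbb E\big[F(y(\Theta_i)_{i\ge0})-F(y(\Theta_i)_{i\ge1})\big]\,\mu(dy).
$$
Converting this into a cluster representation uses the time-change formula and the fact that $\sum_i|\Theta_i|^\alpha<\infty$ almost surely; see [PS, BMMW].

**What is new** is a proof with no second stage. For a block $x=(x_1,\dots,x_r)$ with running maxima $M_j=\max_{1\le i\le j}|x_i|$ and $M_0=0$, we write
$$
F(x)=\sum_{j=1}^r\big[F(M_j\hat x)-F(M_{j-1}\hat x)\big]. \tag{3}
$$
Both arguments in each bracket lie on the same ray. Integration against $\mu$ therefore reduces the bracket to a scalar weight times a function of the shape. That weight is exactly the conditional probability of the event $\{\rho(Y)\le1\}$ that defines $Q$. The brackets are also continuous in $x$, so no discontinuity sets need checking.

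When $F$ depends only on $\|x\|$, (3) is the classical telescoping of a maximum, and the weight is the one familiar from the extremal index formula in [BS]. I have not seen (3) used for general $F$. The averaging lemma in Section 3 is standard in substance (compare [BS] and [KS, Theorem 6.1.4]), and we prove it in full.

Apart from (1), (2) and basic weak convergence, we use three textbook facts.

- **(T1)** [B, Theorem 3.2]. In a separable Banach space, suppose that $V_{m,n}\Rightarrow V_m$ as $n\to\infty$ and that $V_m\Rightarrow V$. If $\lim_m\limsup_n\mathbb P(\|W_n-V_{m,n}\|>\varepsilon)=0$ for all $\varepsilon>0$, then $W_n\Rightarrow V$.
- **(T2)** [R, Propositions 3.6 and 3.8]. Attaching independent i.i.d. marks to a Poisson process gives a Poisson process with the product intensity. A Poisson process $\Pi$ with intensity $\Lambda$ satisfies $\mathbb Ee^{-\Pi(h)}=\exp(-\int(1-e^{-h})\,d\Lambda)$ for measurable $h\ge0$.
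- **(T3)** [R, Proposition 3.19]. Point processes satisfy $N_n\Rightarrow N$ if and only if $\mathbb Ee^{-N_n(f)}\to\mathbb Ee^{-N(f)}$ for all $f\in C_K^+$.

## 3. Averaging over a block

Let $B$ be the shift, $(Bx)_i=x_{i+1}$. Let
$$
\xi_n=\big(a_n^{-1}X_i\,\mathbf 1\{1\le i\le r_n\}\big)_{i\in\mathbb Z}\in c_0
$$
be the first block, padded with zeros.

**Lemma.** *Assume (AC). Then $Y\in c_0$ almost surely. Let $u>0$, and let $G:[0,1]\times c_0\to\mathbb R$ be bounded and continuous, with $G(t,x)=0$ whenever $|x_0|\le u$. Then*
$$
\sum_{k=1}^{k_n}\sum_{j=1}^{r_n}\mathbb E\,G(t_{n,k},B^j\xi_n)\;\to\;u^{-\alpha}\int_0^1\mathbb E\,G(t,uY)\,dt=\int_0^1\!\!\int_0^\infty\mathbb E\,G(t,y\Theta)\,\mu(dy)\,dt. \tag{4}
$$

*Proof.* Write $\mathbb P_n$ and $\mathbb E_n$ for probability and expectation given $|X_0|>ua_n$. For $0<\varepsilon\le u$, put
$$
A_{m,n}=\Big\{\max_{m<|i|\le r_n}|X_i|>\varepsilon a_n\Big\}.
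$$
By (1) and (AC),
$$
\gamma_m:=\limsup_n\mathbb P_n(A_{m,n})\le(u/\varepsilon)^\alpha\limsup_n\mathbb P\big(A_{m,n}\,\big|\,|X_0|>\varepsilon a_n\big)\xrightarrow[m\to\infty]{}0 .
$$
By (2) and the portmanteau theorem, $\mathbb P(\max_{m<|i|\le l}u|Y_i|>\varepsilon)\le\gamma_m$ for all $l>m$. Letting $l\to\infty$, then $m\to\infty$, then $\varepsilon\to0$ shows that $Y\in c_0$ almost surely.

By stationarity, $B^j\xi_n$ has the law of
$$
W_{n,j}=\big(a_n^{-1}X_i\,\mathbf 1\{1-j\le i\le r_n-j\}\big)_{i\in\mathbb Z}.
$$
Hence the double sum in (4) equals
$$
k_nr_n\,\mathbb P(|X_0|>ua_n)\int_0^1\!\!\int_0^1\mathbb E_n\,G\big(t_{n,\lceil tk_n\rceil},\,W_{n,\lceil sr_n\rceil}\big)\,ds\,dt. \tag{5}
$$
The factor before the integral tends to $u^{-\alpha}$.

Fix $s,t\in(0,1)$ and put $W_n=W_{n,\lceil sr_n\rceil}$. The window of indices defining $W_n$ lies in $[-r_n,r_n]$, and its endpoints tend to $-\infty$ and $+\infty$. Let $\pi_m$ set the coordinates with $|i|>m$ to zero. Then:

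- $\pi_mW_n\Rightarrow\pi_m(uY)$ under $\mathbb P_n$, by (2);
- $\pi_m(uY)\to uY$ almost surely, since $Y\in c_0$;
- $\limsup_n\mathbb P_n(\|W_n-\pi_mW_n\|>\varepsilon)\le\gamma_m$.

By (T1), $W_n\Rightarrow uY$ in $c_0$ under $\mathbb P_n$. Since $t_{n,\lceil tk_n\rceil}\to t$, the integrand in (5) tends to $\mathbb E\,G(t,uY)$. Bounded convergence gives the limit in (4).

The equality in (4) holds because $uR$ is independent of $\Theta$ and has law $u^\alpha\mu|_{(u,\infty)}$, while $G(t,y\Theta)=0$ for $y\le u$. ∎

## 4. Radial telescoping

**Proposition.** *Assume (AC). Let $F:[0,1]\times c_0\to\mathbb R$ be bounded and continuous, with $F(t,Bx)=F(t,x)$. Suppose that, for some $u>0$, $F(t,x)=0$ whenever $\|x\|\le u$. Then*
$$
\sum_{k=1}^{k_n}\mathbb E\,F(t_{n,k},\xi_n)\;\to\;\lambda(F):=\int_0^1\!\!\int_0^\infty\mathbb E\big[F(t,y\hat Y);\,\rho(Y)\le1\big]\,\mu(dy)\,dt. \tag{6}
$$

*Proof.* Define
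$$
G(t,x)=F\big(t,\,(\rho(x)\vee|x_0|)\,\hat x\big)-F\big(t,\,\rho(x)\,\hat x\big).
$$

*The Lemma applies to $G$.* Suppose $|x_0|\le u$. If $\rho(x)\le u$, both terms vanish. If $\rho(x)>u$, they are equal. So $G(t,x)=0$. In particular $G$ vanishes near $x=0$, the only point where $\hat x$ is discontinuous. Thus $G$ is continuous, and it is clearly bounded.

*The left sides of (4) and (6) agree.* Let $x$ be supported on $\{1,\dots,r_n\}$ and put $M_j=\max_{i\le j}|x_i|$. Since $F$ is shift invariant,
$$
G(t,B^jx)=F(t,M_j\hat x)-F(t,M_{j-1}\hat x).
$$
We have $M_0=0$ and $M_{r_n}\hat x=x$, so the sum over $1\le j\le r_n$ is $F(t,x)$.

*The right sides agree.* If $\varphi$ is bounded and measurable and vanishes on $[0,u]$, then $\int\varphi(cy)\,\mu(dy)=c^\alpha\int\varphi\,d\mu$ for every $c\ge0$. Take $\varphi(y)=F(t,y\hat\Theta)$. Since $|\Theta_0|=1$,
$$
G(t,y\Theta)=\varphi\big((\rho(\Theta)\vee1)\,y\big)-\varphi\big(\rho(\Theta)\,y\big).
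$$
Therefore
$$
\int_0^\infty G(t,y\Theta)\,\mu(dy)=\big(1-\rho(\Theta)^\alpha\big)_+\int_0^\infty F(t,y\hat\Theta)\,\mu(dy). \tag{7}
$$
Now $\hat\Theta=\hat Y$. Also, because $R$ is Pareto and independent of $\Theta$,
$$
\big(1-\rho(\Theta)^\alpha\big)_+=\mathbb P\big(R\rho(\Theta)\le1\,\big|\,\Theta\big)=\mathbb P\big(\rho(Y)\le1\,\big|\,\Theta\big).
$$
Taking expectations in (7) and integrating over $t$ gives $\lambda(F)$. Fubini's theorem applies because both integrands in (7) are bounded and vanish for $y\le u$. ∎

## 5. Proof of the theorem

Let $f\ge0$ be continuous on $[0,1]\times\mathbb R^d$, and suppose that, for some $u>0$, $f(t,z)=0$ whenever $|z|\le u$. Every element of $C_K^+([0,1]\times\mathbb O)$, extended by $f(t,0)=0$, gives such a function. Put
$$
S_f(t,x)=\sum_{i\in\mathbb Z}f(t,x_i),\qquad x\in c_0 .
$$
On the ball of radius $u/2$ about $x$, only the finitely many indices with $|x_i|>u/2$ contribute. So $S_f$ is finite and continuous. It is also shift invariant and vanishes when $\|x\|\le u$.

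**Positivity of $\theta$.** Take $g(z)=(|z|-1)_+$, with no dependence on $t$, and put
$$
F(x)=\frac{S_g(x)}{1+S_g(x)},\qquad H(x)=\frac{g(x_0)}{1+S_g(x)} .
$$
Then $F(\xi_n)=\sum_{j=1}^{r_n}H(B^j\xi_n)$. Apply the Proposition to $F$ and the Lemma to $H$, both with $u=1$. This gives $\lambda(F)=\mathbb E H(Y)$, which is positive because $|Y_0|>1$ and $Y\in c_0$ almost surely. By the definition of $\lambda$, this forces $\theta>0$.

Thus $Q$ is well defined, with $Q\in c_0$ and $\|Q\|=1$. For each $u>0$, only finitely many $P_i$ exceed $u$, and each of them contributes finitely many points of norm above $u$. So $N$ is a point process on $[0,1]\times\mathbb O$.

**Convergence.** Let $f\in C_K^+([0,1]\times\mathbb O)$, with $u$ as above. Now take $F=1-e^{-S_f}$ and put $p_{n,k}=\mathbb E\,F(t_{n,k},\xi_n)$. The product in (A′) is $\prod_k(1-p_{n,k})$. By the Proposition and (1),
$$
\sum_kp_{n,k}\to\lambda(F),\qquad 0\le p_{n,k}\le r_n\mathbb P(|X_0|>ua_n)\to0 .
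$$
Hence the product tends to $e^{-\lambda(F)}$, and (A′) gives $\mathbb Ee^{-N_n(f)}\to e^{-\lambda(F)}$.

On the other hand, $N(f)=\sum_iS_f(T_i,P_iQ^{(i)})$. By (T2) and the definition of $Q$,
$$
\mathbb Ee^{-N(f)}=\exp\Big(-\theta\int_0^1\!\!\int_0^\infty\mathbb E\,F(t,yQ)\,\mu(dy)\,dt\Big)=e^{-\lambda(F)} .
$$
By (T3), $N_n\Rightarrow N$. ∎

**Remark.** The asymptotic independence of the size and shape of a block, on which [BT] relies, now follows as a by-product. Let $h\ge0$ be bounded, continuous and shift invariant on $c_0$, and let $v>0$. Apply (6) to $F(x)=\psi(\|x\|)h(\hat x)$, with bounded continuous functions $\psi$ that vanish near $0$ and approximate $\mathbf 1_{(v,\infty)}$ from above and below. Under (AC) alone, this gives
$$
k_n\,\mathbb E\big[h(\hat\xi_n);\,\|\xi_n\|>v\big]\to\theta\,v^{-\alpha}\,\mathbb E\,h(Q).
$$
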